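\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nonexample}[theorem]{Non-Example}

\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\sFin}{\mathtt{Fin}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\tO}{\mathtt{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\V}{\mathtt{V}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
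\newcommand{\ot}{\otimes}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Thick and thin cloven operadic categories:\\
A short proof of the equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and complete proof of Markl's theorem that cloven operadic
categories over finite sets and over finite ordinals are equivalent, together
with their operads and algebras. Once the elements of all finite sets are placed
in a single linear order, the extension becomes a pullback and the axioms on the
two sides become the same equations. An example shows that the theorem needs the
cleavage to be compatible with the fiber functors on morphisms as well as on
objects.
\end{abstract}

\tableofcontents

\section*{Introduction}

The components of a classical operad $P$ can be indexed by all finite sets, or
only by the ordinals $\ul n=\{1,\dots,n\}$. Either way, a map $\phi:X\to Y$ gives
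a composition law
\[
P(Y)\ot\bigotimes_{y\in Y}P(\phi^{-1}(y))\longrightarrow P(X).
\]
In the first version $\phi^{-1}(y)$ is the preimage of $y$. In the second, the
preimage has to be renumbered to become an ordinal. The two versions are known
to be equivalent~\cite[Section~II.1.7]{MSS}.

The operadic categories of Batanin and Markl~\cite{BM} axiomatize the fibers of
the second version. Markl~\cite{M} studied their analog for the first version.
His main result~\cite[Theorem~28]{M} says that the two theories agree for
\emph{cloven} operadic categories, whose objects can be relabeled along
bijections. In his proof, the objects and morphisms of the non-skeletal category
are equivalence classes, and the components of the non-skeletal operads are
colimits over groupoids of enumerations. Each operation must therefore be shown
to be independent of choices, and the axioms must then be verified. Most of this
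work is left to the reader in~\cite{M}.

Our proof avoids this work. We choose \emph{one} linear order on the whole
universe. Every finite set $X$ then has an increasing enumeration $x\mapsto\bar x$ by an ordinal, and
every inclusion of finite sets is increasing. Renumbering therefore preserves
fibers strictly:
\[
\ol{\phi^{-1}(y)}=\bar\phi^{-1}(\bar y).
\]
A cleavage lifts the bar to the operadic category, where the same formula relates
the two kinds of fibers. The non-skeletal composition law at $g$ is the skeletal
one at $\bar g$, and similarly for algebras. Putting bars on all letters turns
each non-skeletal axiom into the corresponding skeletal one.

\head{Terminology and notation.}
As in~\cite{M}, the non-skeletal notions are called \emph{thick} and the skeletal
ones \emph{thin}. We write $\bO$ for a thick category, $\tO$ for a thin one, and
$O$ for a category of either kind. The connected component of an object $S$ is
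$[S]\in\pi_0(O)$. The notation $f^g_q$ for maps between fibers is taken
from~\cite{GKW}.

\head{Results and novelties.}
Theorem~\ref{main} is Markl's theorem, for nonunital as well as unital categories,
operads and algebras. What is new is the proof. It uses no quotients, no colimits
and no checks of independence of representatives. Its only nonconstructive step is
the choice of the order, and the extension it produces is isomorphic to Markl's
(Remark~\ref{same}).

One point in the definitions needs care. In~\cite{M} the cleavage is required to
be compatible with the fiber functors, but this is written out only on objects.
We write it out on morphisms too, as condition (C2) of Definition~\ref{cloven}.
This is exactly the condition under which the fiber functors of Markl's
extension are well defined on morphisms. Without it the theorem is false, even
for unital categories (Non-Example~\ref{counter}).

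The closest precedent for our argument is the appendix of~\cite{M}. Markl
observes there that equivalence classes are not needed in a variant of the
theory in which cardinalities come with orders and only increasing bijections
are lifted. We show that a global order makes this shortcut available for the
main theorem, where the sets are unordered and all bijections act. Pullbacks of
thin operadic categories were constructed in~\cite[Section~1]{BM}. Standardizing
ordered objects is a common device; for trees, see~\cite[Section~3]{BP}. Other
descriptions of thin operadic categories are given in~\cite{Lack,GKW,BKW}, and the
last of these also proposes a weak notion that allows non-skeletal cardinalities.
We do not use these descriptions.

\head{Plan of the paper.}
Sections~\ref{s:cat}--\ref{s:op} collect the definitions, stated for the thick and
thin cases at once. Section~\ref{s:eq} contains the theorem and its proof. The
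Appendix explains why (C2) is needed.

\head{Requirements.}
We work, with the axiom of choice, relative to a fixed universe. No result on
operadic categories is assumed. We use Mac Lane's coherence
theorem~\cite[Section~XI.1]{ML}: in a symmetric monoidal category, an isomorphism
built formally from the associativity, unit and symmetry constraints depends only
on its formal source and target and on the permutation of the factors.

\section{Cloven operadic categories}\label{s:cat}

\head{Finite sets.}
Let $\Fin$ be the category of finite sets in our universe, and $\sFin$ its full
subcategory on the ordinals $\ul n$, $n\geq0$. In either category, a map
$\phi:X\to Y$ has for each $y\in Y$ a \emph{fiber} $\phi^{-1}(y)$, with an injection
$\epsilon:\phi^{-1}(y)\to X$ whose image is the preimage of $y$. In $\Fin$ it is
the inclusion of this preimage. In $\sFin$ it is the unique increasing injection
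of an ordinal with this image. A commutative square $\phi'\rho=\sigma\phi$ induces
maps
\begin{equation}\label{induced}
\rho_y:\phi^{-1}(y)\longrightarrow\phi'^{-1}(\sigma y)
\quad\text{determined by}\quad \epsilon\rho_y=\rho\epsilon .
\end{equation}
They are bijections if $\rho$ and $\sigma$ are.

Throughout, $O$ is a category with a \emph{cardinality} functor $|\text{-}|$ to
$\Fin$ (the thick case) or to $\sFin$ (the thin case), and $\pi_0(O)$ is small in
some ambient universe.

\begin{definition}\label{opcat}
\emph{Fiber data} on $O$ assign to each $g:S\to Q$ and $q\in|Q|$ an object
$g^{-1}(q)$ of cardinality $|g|^{-1}(q)$, and to each further $f:T\to S$ a morphism
\[
f^g_q:(gf)^{-1}(q)\longrightarrow g^{-1}(q)
\]
of cardinality $|f|_q$. They make $O$ an \emph{operadic category} if, for all
composable $e,f,g$, all $q\in|Q|$ and all $s\in|g^{-1}(q)|$,
\begin{gather}
(\id_S)^g_q=\id,\qquad (fe)^g_q=f^g_q\circ e^{gf}_q,\tag{O1}\\
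(f^g_q)^{-1}(s)=f^{-1}(\epsilon s),\tag{O2}\\
(e^{gf}_q)^{f^g_q}_s=e^f_{\epsilon s}.\tag{O3}
\end{gather}
\end{definition}

\begin{definition}
A \emph{cleavage} of $O$ is a class of morphisms with bijective cardinalities,
called \emph{lifts}, which contains the identities and is closed under
composition, such that for each object $S$ every bijection $|S|\to Y$ in the base
category is the cardinality of exactly one lift with domain~$S$.
\end{definition}

A lift of an identity map is thus an identity, and the lifts form a groupoid.
Suppose that $O$ has a cleavage and fiber data, and consider a commutative diagram
\begin{equation}\label{ladder}
\begin{CD}
T @>f>> S @>g>> Q\\
@VuVV @VvVV @VwVV\\
T' @>f'>> S' @>g'>> Q'
\end{CD}
\end{equation}
in which $u,v,w$ are lifts. For $q\in|Q|$ put $q':=|w|(q)$. Let $v[q]$ be the lift
of $|v|_q$ with domain $g^{-1}(q)$; it depends only on the right square. The outer
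rectangle similarly gives a lift $u[q]$ with domain $(gf)^{-1}(q)$.

\begin{definition}\label{cloven}
An operadic category with a cleavage is \emph{cloven} if, for all
diagrams~\eqref{ladder} and all $q\in|Q|$,
\begin{gather}
\operatorname{cod}v[q]=g'^{-1}(q'),\tag{C1}\\
(f')^{g'}_{q'}\circ u[q]=v[q]\circ f^g_q.\tag{C2}
\end{gather}
A \emph{cloven operadic functor} is a functor $F$ which preserves cardinalities and
lifts and satisfies
\begin{equation}\label{functor}
F(g^{-1}(q))=(Fg)^{-1}(q),\qquad F(f^g_q)=(Ff)^{Fg}_q.
\end{equation}
We obtain the categories $\mathbf{COpCat}$ of thick and $\mathtt{COpCat}$ of thin
cloven operadic categories.
\end{definition}

For $O=\Fin$, conditions (O1)--(O3), (C1) and (C2) are evident properties of
preimages and restrictions of maps. So, for arbitrary thick fiber data, the two
sides of each of these equations have the same cardinality.

\section{Cloven unitality}\label{s:unit}

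Let $O$ be a cloven operadic category. Suppose that in each component
$c\in\pi_0(O)$ a terminal object $U_c$ of cardinality $\ul1$ has been chosen.

\begin{definition}
The category $O$ is \emph{right unital} if
\begin{equation}\label{right}
g^{-1}(1)=S\quad\text{and}\quad f^g_1=f
\qquad\text{for all }\ T\xrightarrow{f}S\xrightarrow{g}U_c.
\end{equation}
It is \emph{left unital} if $\id_T^{-1}(1)$ is one of the $U_c$ whenever $|T|$ is a
nonempty ordinal, and \emph{unital} if it has both properties.
\end{definition}

Suppose that $O$ is left unital and $t\in|T|$. Choose a lift $v:T\to T'$ such that
$|T'|$ is an ordinal and $|v|(t)=1$. By (C1) for the square
$\id_{T'}\circ v=v\circ\id_T$, the lift $v[t]$ has the form
\begin{equation}\label{k}
k_t:\id_T^{-1}(t)\longrightarrow \id_{T'}^{-1}(1)=U_{c(t)}
\end{equation}
for some component $c(t)$. It lifts the only map to $\ul1$, so it does not depend
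on $v$. In the thin case it lifts the identity of $\ul1$, so it is an identity.
Thin left unitality is therefore the usual requirement that \emph{all} fibers of
identities be chosen terminal objects.

\section{Operads and algebras}\label{s:op}

Let $\V$ be a symmetric monoidal category with unit $I$. A tensor product indexed
by a finite set may be computed in any order of that set, and the results are
canonically isomorphic. We suppress the canonical isomorphisms that reindex or
regroup factors.

A \emph{cloven module} over a cloven operadic category $O$ is a contravariant
functor $P$ from the groupoid of lifts to $\V$. We write $v^*$ for the action of a
lift $v$, and put $P(g):=\bigotimes_{q\in|Q|}P(g^{-1}(q))$ for $g:S\to Q$.

\begin{definition}
An \emph{operad} over $O$ is a cloven module $P$ with composition laws
$\mu_g:P(Q)\ot P(g)\to P(S)$, one for each $g:S\to Q$, such that
\begin{gather}
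\mu_f\circ(\mu_g\ot\id)
 =\mu_{gf}\circ\big(\id\ot\textstyle\bigotimes_q\mu_{f^g_q}\big),\tag{P1}\\
\mu_g\circ\big(w^*\ot\textstyle\bigotimes_q v[q]^*\big)=v^*\circ\mu_{g'}\tag{P2}
\end{gather}
in every diagram~\eqref{ladder}. In (P1) the factors of $P(f)$ are grouped along
$|g|$, using (O2). In (P2) the factors of $P(g')$ are reindexed along $|w|$.

If $O$ is unital, a \emph{unital} operad also has maps $\eta_c:I\to P(U_c)$ such
that, for each $T$ and the unique morphism $!:T\to U_{[T]}$,
\begin{equation}
\mu_{!}\circ(\eta_{[T]}\ot\id)=\id,\qquad
\mu_{\id_T}\circ\big(\id\ot\textstyle\bigotimes_{t\in|T|}k_t^*\eta_{c(t)}\big)=\id.
\tag{P3}
\end{equation}
Morphisms of operads are morphisms of cloven modules that preserve the
composition laws and, in the unital case, the units.
\end{definition}

For a family $A=\{A_c\}_{c\in\pi_0(O)}$ of objects of $\V$, put
$A^T:=\bigotimes_{t\in|T|}A_{[\id_T^{-1}(t)]}$. Given $g:S\to Q$, the morphism
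$g^{\id}_q$ shows that $[g^{-1}(q)]=[\id_Q^{-1}(q)]$. By (O1) and (O2), grouping
along $|g|$ identifies $A^S$ with $\bigotimes_qA^{g^{-1}(q)}$. By (C1), reindexing
along $|v|$ identifies $A^S$ with $A^{S'}$ for a lift $v:S\to S'$.

\begin{definition}
An \emph{algebra} over an operad $P$ is such a family $A$ with actions
$\alpha_T:P(T)\ot A^T\to A_{[T]}$ satisfying
\begin{gather}
\alpha_S\circ(\mu_g\ot\id)
 =\alpha_Q\circ\big(\id\ot\textstyle\bigotimes_q\alpha_{g^{-1}(q)}\big),\tag{A1}\\
\alpha_S\circ(v^*\ot\id)=\alpha_{S'}\tag{A2}
\end{gather}
for all $g:S\to Q$ and all lifts $v:S\to S'$. For a unital operad we also require
\begin{equation}
\alpha_{U_c}\circ(\eta_c\ot\id)=\id.\tag{A3}
\end{equation}
Morphisms of algebras are families of maps $A_c\to A'_c$ that preserve the actions.
\end{definition}

\section{The equivalences}\label{s:eq}

\begin{theorem}[{Markl~\cite[Theorem~28]{M}}]\label{main}
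\leavevmode
\begin{itemize}
\item[\rm(i)] The extension $\E:\mathtt{COpCat}\to\mathbf{COpCat}$ and the
restriction $\R:\mathbf{COpCat}\to\mathtt{COpCat}$, defined below, are mutually
inverse equivalences.
\item[\rm(ii)] If $\tO$ and $\bO$ correspond, their categories of operads are
naturally equivalent, and corresponding operads have naturally isomorphic
categories of algebras.
\item[\rm(iii)] One of $\tO$, $\bO$ is unital if and only if the other is. In that
case {\rm(ii)} also holds for unital operads and their algebras.
\end{itemize}
\end{theorem}

We first construct $\E$ and $\R$ for categories that have only a cleavage.
Proposition~\ref{fibers} adds the fibers, and Corollary~\ref{equiv} deduces~(i).
Propositions~\ref{unital}, \ref{operads} and~\ref{algebras} give (ii) and~(iii).

\head{Standardization.}
Fix a linear order on the universe that extends the usual order of the positive
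integers. For instance, well-order all other elements and put them after the
integers. Each finite set $X$ inherits an order. Let $\nu_X:X\to\bar X$ be its
increasing bijection onto an ordinal, and put
\[
\bar x:=\nu_X(x)\ \text{ for }x\in X,\qquad
\bar\phi:=\nu_Y\,\phi\,\nu_X^{-1}\ \text{ for }\phi:X\to Y.
\]
The bar is a functor $\Fin\to\sFin$. It is the identity on $\sFin$ and sends
increasing bijections to identities. Fibers of barred morphisms will always be
thin fibers.

\begin{lemma}\label{sets}
In the notation of~\eqref{induced}, $\ol{\phi^{-1}(y)}=\bar\phi^{-1}(\bar y)$, the
bar of the inclusion $\epsilon:\phi^{-1}(y)\to X$ is
$\epsilon:\bar\phi^{-1}(\bar y)\to\bar X$, and $\ol{\rho_y}=\bar\rho_{\bar y}$.
\end{lemma}

\begin{proof}
The inclusion is increasing, because both sets carry the order of the universe.
Its bar is thus an increasing injection of an ordinal onto the preimage of
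$\bar y$ under $\bar\phi$. This gives the first two claims. For the third, apply
the bar to $\epsilon\rho_y=\rho\epsilon$.
\end{proof}

\head{The restriction.}
Let $\bO\to\Fin$ have a cleavage. Then $\R\bO$ is the full subcategory of objects
whose cardinalities are ordinals, with the inherited cleavage. Let
$\ell_S:S\to\bar S$ be the lift of $\nu_{|S|}$, and put
$\bar f:=\ell_S\,f\,\ell_T^{-1}$ for $f:T\to S$. This bar is a functor
$\bO\to\R\bO$. It is the identity on $\R\bO$, preserves lifts, and satisfies
$|\bar f|=\ol{|f|}$. Consequently,
\begin{equation}\label{incr}
\text{the bar of a lift with increasing cardinality is an identity.}
\end{equation}
A functor $F$ that preserves cardinalities and lifts has $F\ell_S=\ell_{FS}$, so it
commutes with the bar. We denote its restriction by $\R F$.

\head{The extension.}
Let $\tO\to\sFin$ have a cleavage. Then $\E\tO$ is the strict pullback
\[
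\E\tO:=\Fin\times_{\sFin}\tO
\]
along the bar. Its objects are the pairs $(X,K)$ with $\bar X=|K|$, and its
morphisms are the pairs $(\phi,f)$ with $\bar\phi=|f|$. The cardinality is the first
projection. Call $(\phi,f)$ a lift if $f$ is one. This is a cleavage, since lifting
$\sigma$ at $(X,K)$ amounts to lifting $\bar\sigma$ at $K$. On functors, put
$\E F:=\id\times F$.

\begin{lemma}\label{bare}
The second projection $\R\E\tO\to\tO$ and the functor $\bO\to\E\R\bO$ given by
$S\mapsto(|S|,\bar S)$, $f\mapsto(|f|,\bar f)$ are natural isomorphisms of
categories with cardinality and cleavage. In particular,
\begin{equation}\label{test}
\parbox{.8\textwidth}{two objects, or two morphisms, of $\bO$ with the same
cardinality are equal if and only if their bars are equal.}
\end{equation}
\end{lemma}

\begin{proof}
The first functor is an isomorphism because the bar is the identity on $\sFin$.
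Given $(X,K)\in\E\R\bO$, there is exactly one $S$ with $|S|=X$ and $\bar S=K$,
namely the codomain of the lift of $\nu_X^{-1}$ at $K$. The map $f\mapsto\bar f$ is
conjugation by lifts, so it is a bijection $\bO(T,S)\to\R\bO(\bar T,\bar S)$ that
preserves and reflects lifts. Between given objects of $\E\R\bO$, a morphism is
the same thing as its second component. So the second functor is an isomorphism
too. Naturality is clear for the first functor, and for the second it says that
functors commute with the bar.
\end{proof}

\head{Fibers.}
From now on $\tO=\R\bO$. By Lemma~\ref{bare} this covers the case $\bO=\E\tO$. We
write $\iota:\tO\to\bO$ for the inclusion, to distinguish the thin fibers of $g$
from the thick fibers of $\iota g$. Fiber data on $\bO$ and on $\tO$ \emph{match} if
\begin{equation}\label{match}
\ol{g^{-1}(q)}=\bar g^{-1}(\bar q),\qquad
\ol{f^g_q}=\bar f^{\,\bar g}_{\bar q}
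\end{equation}
for all $T\xrightarrow{f}S\xrightarrow{g}Q$ in $\bO$ and all $q\in|Q|$.

\begin{proposition}\label{fibers}
Matching is a bijection between the fiber data that make $\bO$ a cloven operadic
category and those that make $\tO$ one.
\end{proposition}

\begin{proof}
\emph{Thin fiber data match unique thick ones.}
Definition~\ref{opcat} prescribes the cardinalities of $g^{-1}(q)$ and $f^g_q$,
and~\eqref{match} prescribes their bars. By Lemma~\ref{sets}, these prescriptions
are objects and morphisms of the pullback $\E\tO\cong\bO$.

\smallskip
\emph{Thick fiber data satisfying {\rm(C1)} and {\rm(C2)} match unique thin ones.}
For $f,g$ in $\tO$, equations~\eqref{match} force the definition
\begin{equation}\label{thinfib}
g^{-1}(q):=\ol{(\iota g)^{-1}(q)},\qquad f^g_q:=\ol{(\iota f)^{\iota g}_q}.
\end{equation}
The cardinalities are correct by Lemma~\ref{sets}. For arbitrary $f,g$ in $\bO$,
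take diagram~\eqref{ladder} with $(u,v,w)=(\ell_T,\ell_S,\ell_Q)$. Its bottom row is
$\iota\bar f,\iota\bar g$. The cardinalities of $u[q]$ and $v[q]$ are restrictions
of increasing maps, so the bars of $u[q]$ and $v[q]$ are identities by~\eqref{incr}. Applying
the bar to (C1) and (C2) therefore gives~\eqref{match}.

\smallskip
\emph{Matching data satisfy the same axioms.}
In any diagram~\eqref{ladder} in $\bO$ we have
\begin{equation}\label{liftmatch}
\ol{v[q]}=\bar v[\bar q],
\end{equation}
since both sides are lifts, with the same domain by~\eqref{match} and the same
cardinality by Lemma~\ref{sets}. So the bar commutes with everything that occurs
in (O1)--(O3), (C1) and (C2): the category structure, fibers, maps between
fibers, $\epsilon$ and $v[q]$. It thus turns an instance of one of these axioms in
$\bO$ into the same axiom in $\tO$ for the barred arguments. For example, the two
sides of (O3) become
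\[
\big(\bar e^{\,\bar g\bar f}_{\bar q}\big)^{\bar f^{\bar g}_{\bar q}}_{\bar s}
\qquad\text{and}\qquad \bar e^{\,\bar f}_{\epsilon\bar s},
\]
where $\bar s$ is the position of $s$ in $|g^{-1}(q)|$. The two sides of the thick
instance have the same cardinality, so by~\eqref{test} it holds if and only if
the thin instance does. Every thin instance arises in this way, because the bar
is the identity on $\tO$ and is bijective on the elements of each finite set.
\end{proof}

We give $\R\bO$ the fiber data~\eqref{thinfib}, and $\E\tO$ the fiber data matching
those of $\tO\cong\R\E\tO$.

\begin{corollary}\label{equiv}
$\E$ and $\R$ are mutually inverse equivalences between $\mathtt{COpCat}$ and
$\mathbf{COpCat}$.
\end{corollary}

\begin{proof}
Let $F:\bO\to\bO'$ preserve cardinalities and lifts. It commutes with the bar,
so by~\eqref{match} the bar turns equations~\eqref{functor} for $F$ into those for
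$\R F$. By~\eqref{test}, $F$ is operadic if and only if $\R F$ is. Hence $\R$ and
$\E$ both preserve operadic functors. The isomorphism $\R\E\tO\cong\tO$ is operadic
by construction. The isomorphism $\bO\cong\E\R\bO$ is operadic because its
restriction is the inverse of $\R\E(\R\bO)\cong\R\bO$.
\end{proof}

For the rest of the proof, $\bO$ is a cloven operadic category and $\tO=\R\bO$.
The inclusion $\iota$ is fully faithful and $S\cong\bar S$, so $\iota$ is an
equivalence of categories. We use it to identify $\pi_0(\tO)$ with $\pi_0(\bO)$;
then $[S]=[\bar S]$.

\begin{proposition}\label{unital}
The categories $\bO$ and $\tO$ admit the same families $\{U_c\}$. For each such
family, $\bO$ is left (right) unital if and only if $\tO$ is.
\end{proposition}

\begin{proof}
Objects of cardinality $\ul1$ lie in $\tO$, and the equivalence $\iota$ preserves
and reflects terminal objects of components. The thick equations~\eqref{right}
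are equivalent to the thin ones by~\eqref{test} and~\eqref{match}. If $|T|$ is a
nonempty ordinal, the thick fiber $\id_T^{-1}(1)$ has cardinality $\ul1$. It
therefore equals its bar, which is the thin fiber.
\end{proof}

\head{Operads.}
We now compute all indexed tensor products in increasing order. Reindexing along
an increasing bijection is then the identity. For a thin cloven module $P$, let
$\E P$ be its composite with the bar: $\E P(S):=P(\bar S)$, and a lift $v$ acts as
$\bar v^*$. By~\eqref{match} we have $\E P(g)=P(\bar g)$. By~\eqref{incr}, lifts with
increasing cardinality act on $\E P$ as identities.

\begin{proposition}\label{operads}
For a thin operad $P$, the laws $\bmu_g:=\mu_{\bar g}$ make $\E P$ a thick operad.
The functor $P\mapsto\E P$ is an equivalence from $\tO$-operads to $\bO$-operads.
If $\bO$ is unital, the same holds for unital operads, with the units unchanged.
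\end{proposition}

\begin{proof}
For a thick cloven module $\bP$, let $\R\bP$ be its restriction to $\tO$. Then
$\R\E P=P$. Since $\bar v\,\ell_S=\ell_{S'}v$ for each lift $v:S\to S'$, the maps
$\ell_S^*:\bP(\bar S)\to\bP(S)$ form a natural isomorphism of modules
$\E\R\bP\cong\bP$. So $\E$ is an equivalence on cloven modules.

Let $\bmu$ be composition laws on a module $\E P$ that satisfy (P2). Take
$v=\ell_S$ and $w=\ell_Q$ in (P2). The lifts $v$, $w$ and $v[q]$ have increasing
cardinalities, so (P2) reads $\bmu_g=\bmu_{\iota\bar g}$. Thus $\bmu_g=\mu_{\bar g}$
for a unique family $\mu$ of thin composition laws on $P$.

Conversely, let $\mu$ be any such family and put $\bmu_g:=\mu_{\bar g}$.
By~\eqref{match} and~\eqref{liftmatch}, axioms (P1) and (P2) for $\bmu$ read
\begin{gather*}
\mu_{\bar f}\circ(\mu_{\bar g}\ot\id)
 =\mu_{\bar g\bar f}\circ
  \big(\id\ot\textstyle\bigotimes_{\bar q}\mu_{\bar f^{\bar g}_{\bar q}}\big),\\
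\mu_{\bar g}\circ\big(\bar w^*\ot\textstyle\bigotimes_{\bar q}\bar v[\bar q]^*\big)
 =\bar v^*\circ\mu_{\ol{g'}}.
\end{gather*}
These are (P1) and (P2) for $\mu$ at the barred arguments. The suppressed
permutations agree too, because $|g|$ and $|w|$ differ from $|\bar g|$ and
$|\bar w|$ only by increasing bijections. In the unital case $\E P(U_c)=P(U_c)$,
and each $k_t$ acts as the identity. Since
$U_{c(t)}=\id_{\bar T}^{-1}(\bar t\,)$ by~\eqref{match}, axiom (P3) for $\bmu$ at $T$
is (P3) for $\mu$ at $\bar T$. Hence (unital) operad structures on $P$ and on
$\E P$ correspond bijectively.

For a module map $\theta:P\to P'$, the equation saying that $\E\theta$ preserves
$\bmu_g$, or a unit, is the equation saying that $\theta$ preserves $\mu_{\bar g}$,
or that unit. So $\E$ is fully faithful on (unital) operads. Finally, transport
the structure of a thick (unital) operad $\bP$ along $\E\R\bP\cong\bP$. By the
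bijection above, the result comes from a unique structure on $\R\bP$. So $\E$ is
essentially surjective, with inverse equivalence~$\R$.
\end{proof}

\head{Algebras.}
By Proposition~\ref{operads}, it suffices to consider thick operads of the
form~$\E P$.

\begin{proposition}\label{algebras}
Let $P$ be a thin operad, unital or not. The formula $\bal_T:=\alpha_{\bar T}$
defines an isomorphism from the category of $P$-algebras to the category of
$\E P$-algebras, which is the identity on the underlying families.
\end{proposition}

\begin{proof}
We have $A_{[T]}=A_{[\bar T]}$, and $A^T=A^{\bar T}$ by~\eqref{match}, so the formula
makes sense. For thick actions $\bal$, axiom (A2) with $v=\ell_T$ reads
$\bal_T=\bal_{\iota\bar T}$. Every $\E P$-algebra thus has $\bal_T=\alpha_{\bar T}$
for a unique family $\alpha$ of thin actions. Now take any $\alpha$ and substitute
$\bal_T=\alpha_{\bar T}$ into (A1)--(A3). By~\eqref{match} we get (A1)--(A3) for
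$\alpha$ at $\bar g$, $\bar v$ and $U_c$, and the suppressed permutations agree as
before. So $\bal$ is an algebra structure if and only if $\alpha$ is. A family of
maps $A_c\to A'_c$ preserves $\bal_T$ if and only if it preserves $\alpha_{\bar T}$.
\end{proof}

It remains to check naturality. Pulling an operad or an algebra back along a
cloven operadic functor $F$ (preserving the $U_c$ in the unital case) substitutes
$FS$ for $S$ and $Fg$ for $g$. Extending it substitutes $\bar S$ and $\bar g$. These
operations commute because $F$ commutes with the bar. Extension of algebras also
commutes with pullback along a morphism $\theta$ of operads, since
$(\E\theta)_T=\theta_{\bar T}$. This completes the proof of
Theorem~\ref{main}.\qed

\begin{remark}\label{same}
The restriction uses only the order of the integers, and it is the one
of~\cite[Section~6]{M}. An object of the extension constructed there is a class
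of pairs $(\sigma:X\cong|K|,\,K)$, where $(\sigma,K)\sim(|v|\sigma,K')$ for each
lift $v:K\to K'$. Each class has exactly one member with $\sigma=\nu_X$, and each
morphism has exactly one representative between such members. Markl's formula for
a fiber, evaluated on these representatives, again gives an increasing
enumeration and agrees with~\eqref{match}. So his extension is naturally
isomorphic to $\E\tO$, whichever order we chose. Likewise, the colimit that defines
his extension of $P$ at $S$ is taken over a contractible groupoid, and
$P(\bar S)$ is one of its terms.
\end{remark}

\appendix

\section{Compatibility on morphisms}

Definitions~6 and~9 of~\cite{M} display only (C1). In the extension by equivalence
classes, the two rows of a thin diagram~\eqref{ladder} represent the same pair of
thick morphisms. The induced map of fibers is then represented both by $f^g_q$
and by $(f')^{g'}_{q'}$, and (C2) says precisely that these two representatives are
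equivalent. Condition (C2) follows from (C1) when the cardinality functor is
faithful. The next example shows that in general it cannot be omitted from the
theorem.

\begin{nonexample}\label{counter}
For a finite set $X$ let $L(X):=\Lambda^2(\mathbb ZX)$. A map $\phi:X\to Y$ induces
$\phi_*:L(X)\to L(Y)$. For $X'\subset X$, the coordinate projection
$\mathbb ZX\to\mathbb ZX'$ induces a restriction $a\mapsto a|_{X'}$.

Let $\bL$ have the finite sets as objects and the pairs $(\phi,a)$, with
$\phi:X\to Y$ and $a\in L(Y)$, as morphisms $X\to Y$. The cardinality of $(\phi,a)$
is $\phi$, and fibers are preimages. For $g=(\psi,a')$ put
\[
g\circ(\phi,a):=(\psi\phi,\ a'+\psi_*a),\qquad
(\phi,a)^g_q:=(\phi_q,\ a|_{\psi^{-1}(q)}).
\]
Axiom (O1) holds because $(\phi_*a)|_{Y'}$ is the image of $a|_{\phi^{-1}(Y')}$ for
$a\in L(X)$ and $Y'\subset Y$. Axiom (O2) holds as in $\Fin$, and (O3) is the
transitivity of restriction. Since $L(\ul1)=0$, the object $\ul1$ is terminal, and
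$\bL$ satisfies both unit conditions.

For any family $b_X\in L(X)$, the morphisms $(\sigma,\ b_Y-\sigma_*b_X)$ with
$\sigma:X\to Y$ bijective form a cleavage. It satisfies (C1), because objects are
determined by their cardinalities. Write $\bL_0$ for the case $b=0$. For a
two-element set $D=\{x<y\}$, write $\bL_D$ for the case where $b_D=x\wedge y$ and
all other $b_X$ vanish. If only (C1) is imposed, the theorem fails in two ways.
\begin{itemize}
\item[(i)] Let $D$ contain no integers. Then $\R\bL_D=\R\bL_0$, since the
restriction involves only sets of integers. In $\bL_0$, the morphism $f^g_q$ is a
lift whenever $f$ is. This fails in $\bL_D$: take a bijection $\sigma:X\to\ul3$ with
$D\subset X$ and $\sigma(D)=\ul2$, and a morphism $g:\ul3\to\ul2$ with
$g^{-1}(1)=\ul2$. Then $f=(\sigma,0)$ is a lift, while $f^g_1=(\sigma|_D,0)$ is not.
So $\bL_D\not\cong\bL_0$, and $\R$ is not an equivalence.

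\item[(ii)] Let $D=\{2,3\}$. Then $\R\bL_D$, with the fiber data~\eqref{thinfib},
is not even an operadic category. Take
$\ul0\xrightarrow{e}\ul4\xrightarrow{f}\ul3\xrightarrow{g}\ul2$ with zero second
components, where $|f|$ has the values $1,2,2,3$ and $|g|$ has the values $1,2,2$.
For $q=2$ and $s=1$, the left side of (O3) has second component $0$. The right
side $e^f_2$ has second component $-(1\wedge2)\neq0$.
\end{itemize}
\end{nonexample}

\end{document}
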